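\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{algorithm}{Algorithm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\em Proof.}\ }{\hfill$\Box$\medskip}
\newcommand{\veps}{\varepsilon}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\cQ}{\tilde Q}
\newcommand{\cR}{\tilde R}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hA}{\widehat A}
\newcommand{\ha}{\widehat a}
\newcommand{\hb}{\widehat b}
\newcommand{\Ins}{\operatorname{Insert}}

\begin{document}

\title{A Fast Backward Stable $QR$ Algorithm\\ for General Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
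We show that the $QR$ factorization of an $m\times n$ Toeplitz or Hankel
matrix $A$ can be computed in $O(mn)$ operations, with a small relative
backward error in every column of $A$ and with a computed $Q$ which is close
to a matrix with orthonormal columns. Nothing is assumed about the rank or
condition of $A$, and only working precision is used. This answers a question
of Bojanczyk, Brent and de~Hoog. As a consequence, Toeplitz linear systems and
least squares problems can be solved with small normwise backward error in
$O(mn)$ operations and $O(m)$ storage. The method extends to matrices of low
displacement rank.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

The factorization $A=QR$ of an $m\times n$ matrix, $m\ge n$, is computed by
the Householder and Givens algorithms in $O(mn^2)$ operations, and these
algorithms are backward stable for every $A$. When $A$ is Toeplitz, $O(mn)$
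operations suffice. Algorithms of this complexity, which we call {\em fast},
are due to Sweet~\cite{Sweet}, Bojanczyk, Brent and de~Hoog~\cite{BBH86},
Chun, Kailath and Lev-Ari~\cite{Chun}, Cybenko~\cite{Cybenko} and
Nagy~\cite{Nagy}, among others. They do not come with the guarantees of the
classical algorithms, and the computed $Q$ may be far from orthogonal;
see the survey~\cite{Brent}.

Bojanczyk, Brent and de~Hoog~\cite{BBH95} proved that a suitable
implementation of their algorithm is {\em weakly stable}: for $A$ of full rank
and sufficiently small machine precision $\veps$, the computed factor $\cR$
satisfies
\begin{equation}
\|\cR^T\cR-A^TA\|\le\pi(m)\,\veps\,\|A^TA\|, \label{eq:weak}
\end{equation}
where $\pi$ is a polynomial. This says nothing about $Q$, and a linear system
solved with $\cR$ has an error bound proportional to $\kappa^2\veps$, where
$\kappa$ is the condition number of $A$. They asked whether some fast
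algorithm computes $Q$ and $R$ in a backward stable manner.

Later work has gone in two directions. Park and Eld\'en~\cite{Park} improved
the accuracy of $R$, and Stewart~\cite{Stewart} gave a generalized isometric
Arnoldi algorithm which improves the observed orthogonality of $Q$. Other
authors obtained stable solvers from different factorizations. Chandrasekaran
and Sayed~\cite{CS} gave a fast backward stable solver for square systems. It
has an extra triangular factor to the left of the orthogonal one, so it gives
neither the $QR$ factorization nor least squares solutions. Gu~\cite{Gu}
solves least squares problems by transformation to Cauchy-like form, and gives
conditions under which his algorithms are stable. Xi, Xia, Cauley and
Balakrishnan~\cite{Xi} factor a hierarchical approximation to the Cauchy-like
matrix. Their method is asymptotically faster, at a cost which grows with the
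accuracy required. None of these solvers produces the $QR$ factors of $A$, and
to our knowledge the question of~\cite{BBH95} has remained open.

We answer it affirmatively. For every Toeplitz matrix $A$, including singular
ones, our algorithm computes $\cQ$ and $\cR$ in $O(mn)$ operations, and there
is a matrix $\hQ$ with orthonormal columns such that
\begin{equation}
\|(A-\hQ\cR)e_j\|=O(mn^2\veps)\,\|Ae_j\|\quad(1\le j\le n),\qquad
\|\cQ-\hQ\|=O(m^2n\veps). \label{eq:intro}
\end{equation}
Apart from the degrees of the polynomials, these are the usual bounds for
Householder's method. The order of the operation count is optimal, since $Q$
has $mn$ entries.

The algorithm never uses $A^TA$. It applies plane rotations to $A$, and keeps
the correspondingly transformed shift matrix as a product of $O(m)$ rotations.
The idea of transforming a displacement operator into a rank structured matrix
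is not new. It appears for Vandermonde matrices in Reichel, Ammar and
Gragg~\cite{RAG}. The closest earlier work is that of Delvaux, Gemignani and
Van~Barel~\cite{DGV}, who use it in a fast chasing scheme for the $QR$
factorization of Toeplitz-like and other structured matrices; we know of no
proof of backward stability for their scheme. Our basic operation, the
turnover, is standard in eigenvalue computations~\cite{AMRVW}, and
Bevilacqua, Del~Corso and Gemignani~\cite{BDG} use similar products of
rotations in the stable Hessenberg reduction of unitary plus low rank
matrices. We add a column insertion procedure whose errors accumulate without
amplification, an ordering of the insertions which gives columnwise bounds, a
stable recurrence for the rows of $Q$, and the error analysis.

Notation is fixed in \S\ref{sec:Notation}, and the relevant kinds of stability
are compared in \S\ref{sec:Stability}. The insertion procedure is developed in
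\S\ref{sec:Chains}. In \S\ref{sec:Main} we describe the factorization
algorithm and prove~(\ref{eq:intro}), together with a version for matrices of
low displacement rank. Linear systems and least squares problems are the
subject of \S\ref{sec:Solve}, and \S\ref{sec:Conc} lists what remains open.

\section{Notation and Conventions}
\label{sec:Notation}

Throughout, $A=(a_{i,j})$ is a real $m\times n$ matrix with columns
$a_1,\ldots,a_n$, where $m\ge n$ and $m\ge2$. It is Toeplitz if
$a_{i,j}=t_{j-i}$. We use the Euclidean norm for vectors and the Frobenius
norm for matrices. The unit vectors in $\RR^m$ are $e_1,\ldots,e_m$. We write
$E_k=(e_1,\ldots,e_k)$, and $\calE_k$ for the span of these vectors, with
$\calE_k=\RR^m$ if $k\ge m$.

We use the standard model of floating point arithmetic: each of $+$, $-$,
$\times$, $/$ and $\sqrt{\ }$ has relative error at most $\veps$, comparisons
and changes of sign are exact, and there is no underflow or overflow. All
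constants implied by ``$O$'' are absolute, and $X=Y+O(t)$ means that
$\|X-Y\|=O(t)$. Terms of second order in $\veps$ are included in our bounds.

Let $U$ be the orthogonal shift matrix defined by
\[
Ue_i=e_{i+1}\quad(1\le i<m),\qquad Ue_m=\omega e_1,\qquad\omega=(-1)^{m-1}.
\]
A {\em generator of order $r$} for $A$, where $2\le r\le n+1$, consists of a
floating point matrix $G=(g_1,\ldots,g_{r-1})$ with $g_1=e_1$, and floating
point vectors $h_j=(h_{1,j},\ldots,h_{r-1,j})^T$, such that for $1\le j<n$
\begin{equation}
\|a_{j+1}-Ua_j-Gh_j\|\le\veps\nu_j,\qquad
\nu_j=\|a_j\|+\|a_{j+1}\|+\sum_{i=1}^{r-1}|h_{i,j}|\,\|g_i\|.
\label{eq:gen}
\end{equation}
A Toeplitz matrix has a generator of order $r=2$, namely
\begin{equation}
G=e_1,\qquad h_j=\fl(a_{1,j+1}-\omega a_{m,j}),\qquad\mbox{with}\quad
\nu_j\le3(\|a_j\|+\|a_{j+1}\|). \label{eq:Tgen}
\end{equation}
More generally, a factorization of the displacement matrix
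$(a_{i+1,j+1}-a_{i,j})$ with inner dimension $d<n$ gives a generator of order
$d+2$. The reader interested only in Toeplitz matrices may take $r=2$
everywhere.

We put $\delta=rmn\veps$, and always assume that
\begin{equation}
n\delta=rmn^2\veps\le c_0, \label{eq:small}
\end{equation}
where $c_0$ is a sufficiently small absolute constant. This condition does not
involve the entries of $A$.

\section{Weak and Backward Stability}
\label{sec:Stability}

The following definition describes the behaviour of the classical algorithms.

\begin{definition}
\label{def:stable}
A $QR$ algorithm is {\em backward stable} on a class of matrices if there is a
polynomial $\pi$ with the following property. For each $A$ in the class and
each $\veps\le1/\pi(m)$, the computed factors $\cQ$, $\cR$ satisfy
\[
\hA=\hQ\cR,\qquad\|\hA-A\|\le\pi(m)\veps\|A\|,\qquad
\|\cQ-\hQ\|\le\pi(m)\veps
\]
for some $\hA$ and some $\hQ$ with $\hQ^T\hQ=I$. It is {\em columnwise
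backward stable} if also $\|\ha_j-a_j\|\le\pi(m)\veps\|a_j\|$ for every $j$.
\end{definition}

As usual, $\hA$ need not belong to the class. Householder's method is
columnwise backward stable, with $\|\ha_j-a_j\|=O(mn\veps)\|a_j\|$ and
$\|\cQ-\hQ\|=O(mn^{3/2}\veps)$; see~\cite[\S19.3]{Higham}.

Backward stability implies~(\ref{eq:weak}), because $\cR^T\cR=\hA^T\hA$. The
converse is false. For example, if
\[
A=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
\cR=\begin{pmatrix}\sqrt2&\sqrt2\\0&\sqrt\veps\end{pmatrix},
\]
then $\|\cR^T\cR-A^TA\|=\veps$. However, $A$ is singular and the smaller
singular value of $\cR$ is about $\sqrt{\veps/2}$, so no matrix $\hQ\cR$ is
within $O(\veps)$ of $A$. Thus we cannot afford an arbitrary perturbation of
relative size $\veps$ in $A^TA$. For this reason we work with the
relation~(\ref{eq:gen}) for $A$ itself.

\section{Chains of Plane Rotations}
\label{sec:Chains}

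\subsection{Rotations}

A {\em rotation of index $i$}, $1\le i<m$, is an $m\times m$ matrix which acts
as $\left(\begin{smallmatrix}c&-s\\s&c\end{smallmatrix}\right)$, $c^2+s^2=1$,
on coordinates $i$ and $i+1$, and leaves the other coordinates alone. By
convention, a rotation of index $i\ge m$ is the identity, and costs nothing to
form or apply.

A rotation is stored as a floating point pair $(\tilde c,\tilde s)$ with
$\tilde c^2+\tilde s^2=1+O(\veps)$. In our formulas it always denotes the {\em
exact} rotation obtained by normalising this pair. Hence all products of
rotations below are exactly orthogonal, and they are always held in factored
form. We need two standard facts~\cite[\S19.6]{Higham}.

\begin{itemize}
\item[(R1)] If $X$ is a product of $t$ rotations and $t\veps\le1$, the
computed value of $Xx$ is $Xx+O(t\veps)\|x\|$. A rotation applied to two zero
entries gives two zeros.
\item[(R2)] Given $x=(x_1,x_2)^T$, let $\rho\ge0$ be the computed value of
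$\|x\|$, and let $F$ be the rotation stored as
$(\fl(x_1/\rho),\fl(x_2/\rho))$, or $F=I$ if $x=0$. Then
$F^Tx=(\rho,0)^T+O(\veps)\|x\|$. To {\em annihilate} $x_2$ is to form $F$ and
replace $x$ by $(\rho,0)^T$.
\end{itemize}
Up to transposition, every pair that we store is $(1,0)$, $(0,1)$ or an output
of~(R2). Errors of normalisation therefore do not accumulate.

The next two lemmas are well known~\cite{AMRVW}. We prove them in the form
that we need.

\begin{lemma}
\label{lem:turn}
The following can be done in $O(1)$ operations.\\
{\rm(Fusion)} Given two rotations $F_1,F_2$ of index $i$, find a rotation $F'$
of index $i$ with $F_1F_2=F'+O(\veps)$.\\
{\rm(Turnover)} Given rotations $F_1,F_2,F_3$ of indices $i,i+1,i$, where
$i\le m-2$, find rotations $F_1',F_2',F_3'$ of indices $i+1,i,i+1$ with
$F_1F_2F_3=F_1'F_2'F_3'+O(\veps)$.
\end{lemma}

\begin{proof}
For the turnover, regard the rotations as $3\times3$ matrices. Compute
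$F_1F_2F_3$, and annihilate its entries $(3,1)$, $(2,1)$, $(3,2)$ in turn by
rotations $F_1',F_2',F_3'$. By (R1) and (R2),
\[
(F_1'F_2'F_3')^TF_1F_2F_3=\Lambda+O(\veps),
\]
where $\Lambda$ is upper triangular and $\lambda_{1,1},\lambda_{2,2}\ge0$. The
left side is orthogonal with determinant one. Its first column and row show
that $\lambda_{1,1}-1$, $\lambda_{1,2}$ and $\lambda_{1,3}$ are $O(\veps)$.
Its second column and row then show the same for $\lambda_{2,2}-1$ and
$\lambda_{2,3}$, and the determinant gives $\lambda_{3,3}=1+O(\veps)$. Fusion
is the $2\times2$ version of this argument.
\end{proof}

\subsection{Chains}

Let $\calC_a$ be the set of {\em chains} $F_aF_{a+1}\cdots F_{m-1}$, where
$F_i$ is a rotation of index $i$. If $a\ge m$ then $\calC_a=\{I\}$. A chain in
$\calC_a$ fixes each vector in $\calE_{a-1}$. It is upper Hessenberg, so it
maps $\calE_k$ into $\calE_{k+1}$ for every $k$. The shift $U$ is the chain in
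$\calC_1$ whose rotations all have $(c,s)=(0,1)$.

\begin{lemma}
\label{lem:pass}
Let $b\ge a$ and $D\in\calC_a$. Given $X$ with $X\in\calC_b$ (respectively
$X^T\in\calC_b$), we can find in $O(m)$ operations a chain $D'\in\calC_a$ and
$X'$ with $X'\in\calC_{b+1}$ (respectively $X'^T\in\calC_{b+1}$), such that
\[
DX=X'D'+O(m\veps).
\]
\end{lemma}

\begin{proof}
Let $D=F_a\cdots F_{m-1}$, and let $Y$ be a rotation of index $i$, where
$a\le i\le m-2$. In the product $DY$, the factor $Y$ commutes with $F_l$ for
$l\ge i+2$. A turnover replaces $F_iF_{i+1}Y$ by $Y'F_i'F_{i+1}'$, where $Y'$
has index $i+1$ and so commutes with $F_l$ for $l<i$. Thus
$DY=Y'D'+O(\veps)$ with $D'\in\calC_a$. If $i=m-1$, a fusion gives the same
result with $Y'=I$. Apply this to the rotations of $X$ from left to right.
Since all factors are orthogonal, the errors add.
\end{proof}

We call this operation {\em passing $X$ through $D$}.

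Let $\calB$ be the set of products $D_rD_{r-1}\cdots D_1$ with
$D_i\in\calC_i$. A matrix $M\in\calB$ has at most $rm$ rotations and maps
$\calE_k$ into $\calE_{k+r}$. For $k\ge0$, write $D_i=T_iB_i$, where $T_i$
consists of the rotations of indices $i,\ldots,k+i-1$ and
$B_i\in\calC_{k+i}$. If $l<i$ then $T_l$ and $B_i$ act on disjoint sets of
coordinates. Hence
\begin{equation}
M=TB,\qquad T=T_r\cdots T_1,\qquad B=B_r\cdots B_1. \label{eq:split}
\end{equation}
We call this the {\em splitting of $M$ at $k$}. The factor $T$ has at most
$rk$ rotations and acts only on the first $k+r$ coordinates. The factor $B$
fixes each vector in $\calE_k$.

\subsection{Inserting a Column}

Suppose that $M,N\in\calB$, $0\le k<m$ and $w\in\calE_{k+r}$. The vector
$M^Tw$ is generally full. A step of the Givens algorithm would reduce it to a
vector $v\in\calE_{k+1}$ by a chain $C^T\in\calC_{k+1}$. The following
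procedure finds such a chain, and restores the form of both $MC$ and $NC$ by a
common transformation on the left.

\begin{algorithm}
\label{alg:insert}
\rm $\Ins(M,N,k,w)$.
\begin{enumerate}
\item Split $M=TB$ at $k$, and compute $u=T^Tw\in\calE_{k+r}$.
\item Annihilate entries $k+r,\ldots,k+2$ of $u$ in turn, by rotations
$W_{k+r-1},\ldots,W_{k+1}$, where $W_i$ has index $i$. Call the result $v$,
and put $W=W_{k+r-1}\cdots W_{k+1}$.
\item For $i=r-1,\ldots,1$, pass $B_i$ through the chain
$W_{k+i}^TB_{i+1}\in\calC_{k+i}$. This gives
$W_{k+i}^TB_{i+1}B_i\approx B_{i+1}'B_i'$ with $B_{i+1}'\in\calC_{k+i+1}$ and
$B_i'\in\calC_{k+i}$. Overwrite $B_{i+1},B_i$ by $B_{i+1}',B_i'$.
\item Put $C=B_1^T$. Pass $C$ through the $r$ chains of $N$ from right to
left, giving $NC\approx XN'$.
\item Put $M'=TWX^TB_r\cdots B_2$. Overwrite $M,N$ by $M',N'$, and return $C$
and $v$.
\end{enumerate}
\end{algorithm}

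\begin{lemma}
\label{lem:insert}
Algorithm~\ref{alg:insert} takes $O(rm)$ operations. It gives
$M',N'\in\calB$, $C^T\in\calC_{k+1}$, $X^T\in\calC_{k+r+1}$ and
$v\in\calE_{k+1}$, such that $Xw=w$ and
\[
M'=X^TMC+O(rm\veps),\qquad N'=X^TNC+O(rm\veps),\qquad
M'v=w+O(rm\veps)\|w\|.
\]
\end{lemma}

\begin{proof}
There are $2r-1$ passes, and $O(rm)$ other operations. In step~3, $W_{k+i}^T$
commutes with $B_l$ for $l\ge i+2$. Thus the chains left by that step satisfy
$W^TB=B_r\cdots B_1+O(rm\veps)$, where $B$ is the original factor of $M$.
Hence $C^T\in\calC_{k+1}$ and
\begin{equation}
MC=TWB_r\cdots B_2+O(rm\veps). \label{eq:MC}
\end{equation}
In step~4, the $i$-th pass moves the transpose of a chain in $\calC_{k+i}$
through a chain in $\calC_i$, so Lemma~\ref{lem:pass} applies. This gives
$N'\in\calB$, $X^T\in\calC_{k+r+1}$ and the estimate for $N'$. Since $X$ does
not act on the first $k+r$ coordinates, it fixes $w$ and commutes with $TW$.
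The estimate for $M'$ now follows from~(\ref{eq:MC}).

To see that $M'\in\calB$, define
\[
D_r'=T_rX^T,\qquad D_i'=T_iW_{k+i}B_{i+1}\quad(1\le i<r).
\]
Then $D_i'\in\calC_i$ for each $i$, the rotation of index $k+r$ in $D_r'$
being the identity. Split $D_r'\cdots D_1'$ at $k+1$. The right factor is
$X^TB_r\cdots B_2$. The left factor is $TW$, because $W_{k+i}$ commutes with
$T_l$ for $l<i$. Thus $D_r'\cdots D_1'=M'$, and step~5 needs no arithmetic.

Finally, $X^T$ and $B_r,\ldots,B_2$ fix $v\in\calE_{k+1}$. Hence $M'v=TWv$,
which is $w+O(rm\veps)\|w\|$ by (R1) and (R2).
\end{proof}

The form of $M'$ and $N'$ depends only on the indices of the rotations, and
not on their angles. An inaccurate $w$ therefore does no damage to the
representation. This is why the errors in the next section are not amplified.

\section{A Backward Stability Result}
\label{sec:Main}

The main result of the paper is Theorem~\ref{thm:main} below, which states
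that~(\ref{eq:intro}) holds for all Toeplitz matrices. We first treat any
matrix with a generator of order $r$. The factorization starts from a column
$a_p$ and grows outwards. We leave $p$ arbitrary until
\S\ref{subsec:Toeplitz}.

\subsection{Computing $R$}

Let $V$ be the product of the orthogonal transformations applied so far. In
exact arithmetic there will be a second orthogonal matrix $P$ such that
\begin{equation}
V=PM,\qquad UV=PN,\qquad G=P\Gamma, \label{eq:exact}
\end{equation}
where $M,N\in\calB$ and the columns of
$\Gamma=(\gamma_1,\ldots,\gamma_{r-1})$ lie in $\calE_{r-1}$. If $a_j=Vx$
then $a_{j+1}=P(Nx+\Gamma h_j)$, and if $a_{j+1}=Vx$ then
$Ua_j=P(Mx-\Gamma h_j)$. Thus a column can be added at either end. The two
cases differ by an interchange of $M$ and $N$.

\begin{algorithm}
\label{alg:R}
\rm
The input is a generator for $A$, an index $p$, and the column $a_p$.
\begin{enumerate}
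\item {\em Start.} Reduce the $m\times r$ matrix $(G,a_p)$ to upper triangular
form $(\Gamma,w)$. The first column is $e_1$ already. For $i=2,\ldots,r$,
column $i$ is annihilated from the bottom up by applying a chain
$D_i\in\calC_i$. Put
\[
M=D_r\cdots D_2I,\qquad N=D_r\cdots D_2U.
\]
Call $\Ins(M,N,0,w)$, and let $v_p$ be the vector returned.
\item {\em Append.} For $j=p,\ldots,n-1$, compute $w=Nv_j+\Gamma h_j$, call
$\Ins(M,N,j-p+1,w)$, and let $v_{j+1}$ be the vector returned.
\item {\em Prepend.} For $j=p-1,\ldots,1$:
\begin{enumerate}
\item Let $Y$ be the leftmost rotation of $M$, which has index $r$. Replace it
by the identity, and replace $N$ by $Y^TN$ using a fusion.
\item Compute $w=Mv_{j+1}-\Gamma h_j$, call $\Ins(N,M,0,w)$, and let $v_j$ be
the vector returned.
\end{enumerate}
\item {\em Form $\cR$.} Let $V=C_1\cdots C_n$, where $C_i$ is the matrix $C$
returned by the $i$-th call of $\Ins$. Compute $y_p=V^Ta_p$ and, with the
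final $M$ and $N$,
\begin{align*}
y_{j+1}&=M^T(Ny_j+\Gamma h_j),&&j=p,\ldots,n-1,\\
y_j&=N^T(My_{j+1}-\Gamma h_j),&&j=p-1,\ldots,1.
\end{align*}
Column $j$ of the $n\times n$ matrix $\cR$ consists of the first $j$ entries
of $y_j$, followed by zeros.
\end{enumerate}
\end{algorithm}

Every call of $\Ins$ is legitimate. In step~1, $w\in\calE_r$. In step~2,
$v_j\in\calE_k$ with $k=j-p+1<m$, so $w\in\calE_{k+r}$. In step~3,
$v_{j+1}\in\calE_1$. The first $r-1$ chains applied to it leave it in
$\calE_r$, and after step~3(a) the remaining chain of $M$ fixes $\calE_r$.
Thus $w\in\calE_r$. By (R1), these inclusions hold exactly for the computed
vectors.

The triangular reduction in step~1 takes $O(r^2m)$ operations, and each column
takes $O(rm)$. As $r\le n+1$, the total is $O(rmn)$.

\subsection{Error Analysis}

For the analysis, put $V=I$ and $P=M^T$ just before the first call of $\Ins$.
At each call replace $V$ by $VC$ and $P$ by $PX$, and at each execution of
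step~3(a) replace $P$ by $PY$. These matrices are exactly orthogonal, and the
final $V$ is the one in step~4. We first show that~(\ref{eq:exact}) holds
approximately.

\begin{lemma}
\label{lem:inv}
At every stage of Algorithm~\ref{alg:R},
\[
V=PM+O(\delta),\qquad UV=PN+O(\delta),\qquad
g_i=P\gamma_i+O(\delta)\|g_i\|.
\]
\end{lemma}

\begin{proof}
Initially the first two relations are exact, and the third holds with error
$O(rm\veps)\|g_i\|$ by (R1) and (R2). The vector $P\gamma_i$ never changes,
since every $X$ and $Y$ fixes $\calE_{r-1}$. For a call of $\Ins$ we have
\[
VC-PXM'=(V-PM)C+PX(X^TMC-M'),
\]
and the same identity holds with $UV$, $N$, $N'$ in place of $V$, $M$, $M'$.
By Lemma~\ref{lem:insert}, each of the first two errors grows by
$O(rm\veps)$. This is also true when $M$ and $N$ are interchanged in the call.
Step~3(a) leaves $PM$ unchanged and alters $PN$ by $O(\veps)$. There are $n$
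calls, so the errors are $O(rmn\veps)$.
\end{proof}

The error in column $j$ depends on the columns through which the recurrence
has passed. Define
\begin{equation}
\mu_j=\max\bigl(\{\|a_p\|\}\cup\{\nu_i:\min(p,j)\le i<\max(p,j)\}\bigr).
\label{eq:mu}
\end{equation}

\begin{lemma}
\label{lem:col}
Let $V_j$ be the value of $V$ just after $v_j$ is computed, and let $V$ denote
the final value. Then
\[
\|V_jv_j-a_j\|=O(n\delta)\mu_j,\qquad\|Vy_j-a_j\|=O(n\delta)\mu_j.
\]
\end{lemma}

\begin{proof}
Each step of the four recurrences for the $v_j$ and $y_j$ starts from a vector
$x$, forms a vector $w$, and obtains a new vector $x'$ from $w$. In this proof
$M$, $N$, $P$, $V$ have their current values.

In a step from column $j$ to column $j+1$, $w$ is the computed value of
$Nx+\Gamma h_j$. By (R1) and Lemma~\ref{lem:inv},
$Pw=UVx+Gh_j+O(\delta)(\|x\|+\nu_j)$. Since $U$ is orthogonal,
(\ref{eq:gen}) gives
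\begin{equation}
\|Pw-a_{j+1}\|\le\|Vx-a_j\|+O(\delta)(\|x\|+\nu_j). \label{eq:fwd}
\end{equation}
In a step from column $j+1$ to column $j$, $w$ is the computed value of
$Mx-\Gamma h_j$, and in the same way
\begin{equation}
\|Pw-Ua_j\|\le\|Vx-a_{j+1}\|+O(\delta)(\|x\|+\nu_j). \label{eq:bwd}
\end{equation}
In both cases $\|w\|=O(\|x\|+\nu_j)$.

Now $x'$ is obtained either by a call of $\Ins$, which leaves $Pw$ unchanged,
or by multiplying $w$ by $M^T$ or $N^T$. By Lemma~\ref{lem:insert} or (R1),
after this we have $Mx'=w+O(\delta)\|w\|$ in the first direction and
$Nx'=w+O(\delta)\|w\|$ in the second. By Lemma~\ref{lem:inv}, respectively,
\[
Vx'=Pw+O(\delta)\|w\|\qquad\mbox{or}\qquad UVx'=Pw+O(\delta)\|w\|.
\]
Let $\phi$ be the distance of $Vx$ from its column of $A$ before the step, and
$\phi'$ the distance of $Vx'$ from its column after the step. Combining the
last display with (\ref{eq:fwd}) or~(\ref{eq:bwd}), and using
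$\|x\|\le\phi+\nu_j$, we obtain
\begin{equation}
\phi'\le(1+O(\delta))\phi+O(\delta)\nu_j. \label{eq:rec}
\end{equation}

All four recurrences start with $\phi=O(\delta)\|a_p\|$. For $y_p$ this is
(R1). For $v_p$ it follows from the argument just given, because
$Pw=a_p+O(rm\veps)\|a_p\|$ in step~1. The vector $Vv_p$ is unchanged during
step~2, where every $C$ fixes $\calE_1$, so the bound also holds at the start
of step~3. Column $j$ is reached in fewer than $n$ steps, and the lemma
follows from (\ref{eq:rec}) and~(\ref{eq:small}).
\end{proof}

It remains to justify the truncation in step~4. Put $z_j=V^TV_jv_j$. This is
the exact result of applying to $v_j$ the chains $C^T$ which are computed
after it. We claim that $z_j\in\calE_j$. If $j\ge p$, then
$v_j\in\calE_{j-p+1}$ is fixed by the later chains of step~2, and each of the
$p-1$ chains of step~3 maps $\calE_k$ into $\calE_{k+1}$. If $j<p$, then
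$v_j\in\calE_1$ and only $j-1$ chains follow. This proves the claim.

By Lemma~\ref{lem:col}, both $y_j$ and $z_j$ are within $O(n\delta)\mu_j$ of
$V^Ta_j$. Setting the last $m-j$ entries of $y_j$ to zero does not increase
its distance from $z_j$. Therefore, with $\hQ=VE_n$,
\begin{equation}
\|(A-\hQ\cR)e_j\|=O(n\delta)\mu_j\qquad(1\le j\le n). \label{eq:colerr}
\end{equation}

\subsection{Computing $Q$}

Algorithm~\ref{alg:R} gives $V$ as a product of at most $mn$ rotations. To
accumulate them into $\hQ$ would take $O(mn^2)$ operations. Instead we use a
recurrence for the rows of $\hQ$.

Split the final matrices at $n$, say $M=TB$ and $N=T'B'$. Let
$n'=\min(m,n+r)$, and put
\[
S=VB^TE_{n'},\qquad K=E_{n'}^TT^TT'E_n.
\]
Since $B$ and $B'$ fix $\calE_n$, the first $n$ columns of $S$ form $\hQ$, and
$NE_n=T'E_n$. Since $T$ and $T'$ act only on the first $n'$ coordinates,
$T^TT'E_n=E_{n'}K$, and $K$ has orthonormal columns. By Lemma~\ref{lem:inv},
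$PT=VB^T+O(\delta)$, and so
\[
U\hQ=PT'E_n+O(\delta)=PTE_{n'}K+O(\delta)=SK+O(\delta).
\]
Write row $i$ of $S$ as $(q_i^T,s_i^T)$, where $q_i^T$ is row $i$ of $\hQ$.
Row $i+1$ of $U\hQ$ is $q_i^T$, so
\begin{equation}
q_i=K^T\begin{pmatrix}q_{i+1}\\s_{i+1}\end{pmatrix}+f_i\quad(1\le i<m),
\qquad\sum_i\|f_i\|^2=O(\delta^2). \label{eq:rows}
\end{equation}

\begin{algorithm}
\label{alg:Q}
\rm
Compute the last $n'-n$ columns of $S$ by applying the rotations of $B^T$ and
$V$ to unit vectors, and call the rows of the result $\tilde s_i^T$. Let
$\tilde q_m$ be the first $n$ entries of the computed $V^Te_m$. For
$i=m-1,\ldots,1$, compute
\[
\tilde q_i=K^T\begin{pmatrix}\tilde q_{i+1}\\\tilde s_{i+1}\end{pmatrix}
\]
by applying the rotations of $T$ and $T'^T$. The rows of $\cQ$ are the
$\tilde q_i^T$.
\end{algorithm}

At most $r+1$ vectors are multiplied by $O(mn)$ rotations, and each step of
the recurrence uses at most $2rn$ rotations. Thus the cost is $O(rmn)$.

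Let $\theta_i=\|\tilde q_i-q_i\|$ and $\sigma_i=\|\tilde s_i-s_i\|$. By (R1),
$\theta_m=O(mn\veps)$ and
$\sum_i\sigma_i^2=O(rm^2n^2\veps^2)=O(\delta^2)$. The matrix $K^T$ does not
increase lengths, and the rows of $S$ have length at most one. Hence
(\ref{eq:rows}) and (R1) give
\[
\theta_i\le(1+O(rn\veps))(\theta_{i+1}+\sigma_{i+1})+\|f_i\|+O(rn\veps).
\]
The product of the $m-1$ factors $1+O(rn\veps)$ is $1+O(\delta)$. By the
Cauchy--Schwarz inequality, $\sum_i(\sigma_{i+1}+\|f_i\|)=O(\sqrt m\,\delta)$.
It follows that $\theta_i=O(\sqrt m\,\delta)$ for all $i$, so
$\|\cQ-\hQ\|=O(m\delta)$. Together with~(\ref{eq:colerr}), this establishes:

\begin{theorem}
\label{thm:general}
Let $A$ be an $m\times n$ matrix with a given generator of order $r$, let
$1\le p\le n$, and suppose that $rmn^2\veps\le c_0$.
Algorithms~\ref{alg:R} and~\ref{alg:Q} compute $\cQ$ and an upper triangular
$\cR$ in $O(rmn)$ operations. There is a matrix $\hQ$ with $\hQ^T\hQ=I$ such
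that
\[
\|(A-\hQ\cR)e_j\|=O(rmn^2\veps)\mu_j\quad(1\le j\le n),\qquad
\|\cQ-\hQ\|=O(rm^2n\veps),
\]
where $\mu_j$ is given by~{\rm(\ref{eq:mu})}.
\end{theorem}

\subsection{The Toeplitz Case}
\label{subsec:Toeplitz}

Now let $A$ be Toeplitz, with the generator~(\ref{eq:Tgen}). For any $p$ we
have $\mu_j\le6\max_i\|a_i\|$, which already gives backward stability. To
obtain the columnwise bound, we choose $p$ to minimise the computed value of
$\|a_p\|^2$. This takes $O(mn)$ operations. The computed values have relative
error $O(m\veps)$, so $\|a_p\|^2\le2\|a_j\|^2$ for all $j$.

Column $j$ consists of the $t_l$ with $j-m\le l\le j-1$. Since $|j-p|<m$, the
intervals of subscripts for columns $p$ and $j$ overlap. Their union therefore
contains the interval for any column $i$ between $p$ and $j$, and
\[
\|a_i\|^2\le\|a_p\|^2+\|a_j\|^2\le3\|a_j\|^2.
\]
By (\ref{eq:Tgen}) and~(\ref{eq:mu}), $\mu_j\le6\sqrt3\,\|a_j\|$.

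A Hankel matrix becomes Toeplitz when its rows are taken in reverse order, and
we need only reverse the rows of $\cQ$ afterwards. Theorem~\ref{thm:general}
with $r=2$ now gives:

\begin{theorem}
\label{thm:main}
Let $A$ be any real $m\times n$ Toeplitz or Hankel matrix, $m\ge n$, and
suppose that $2mn^2\veps\le c_0$. With $p$ chosen as above,
Algorithms~\ref{alg:R} and~\ref{alg:Q} compute $\cQ$ and an upper triangular
$\cR$ in $O(mn)$ operations. There are matrices $\hA=\hQ\cR$ and $\hQ$, with
$\hQ^T\hQ=I$, such that
\[
\|\ha_j-a_j\|=O(mn^2\veps)\|a_j\|\quad(1\le j\le n),\qquad
\|\cQ-\hQ\|=O(m^2n\veps).
\]
In particular, the factorization is columnwise backward stable.
\end{theorem}

Since $\cR^T\cR=\hA^T\hA$, we obtain the entrywise bound
\[
|(\cR^T\cR-A^TA)_{i,j}|=O(mn^2\veps)\|a_i\|\,\|a_j\|,
\]
which implies~(\ref{eq:weak}). Moreover, every singular value of $\cR$ is
within $O(mn^2\veps)\|A\|$ of the corresponding singular value of $A$. The
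example in \S\ref{sec:Stability} shows that this does not follow
from~(\ref{eq:weak}).

\section{Linear Systems and Least Squares Problems}
\label{sec:Solve}

Consider the problem $\min\|Ax-b\|$, where $A$ is Toeplitz and has no zero
column. When $A$ is square and nonsingular this is the linear system $Ax=b$.
The matrix $\cQ$ is not needed. Let $\tilde b$ be the computed value of
$V^Tb$, and solve $\cR x=E_n^T\tilde b$ by back substitution. If the $j$-th
diagonal entry of $\cR$ is zero, first replace it by
$\veps\max_i|a_{i,j}|$. This does not affect the bound~(\ref{eq:colerr}).

The computed solution satisfies $(\cR+\Delta)\tilde x=E_n^T\tilde b$, where
$|\Delta|\le O(n\veps)|\cR|$ entrywise, whatever the order of the operations
in the substitution~\cite[Theorem~8.5]{Higham}. Put $\hA=\hQ(\cR+\Delta)$ and
$\hb=V\tilde b$. Then $\hA$ has full rank, and
\[
\|\hA x-\hb\|=\|E_n(\cR+\Delta)x-\tilde b\|
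\]
is minimised by $x=\tilde x$. From Theorem~\ref{thm:main} and (R1) we obtain:

\begin{corollary}
\label{cor:solve}
Under the hypotheses of Theorem~\ref{thm:main}, if $A$ has no zero column then
$O(mn)$ operations give a vector $\tilde x$ which is the exact solution of
$\min\|\hA x-\hb\|$, where
\[
\|\ha_j-a_j\|=O(mn^2\veps)\|a_j\|\quad(1\le j\le n),\qquad
\|\hb-b\|=O(mn\veps)\|b\|.
\]
If $m=n$ then $\hA\tilde x=\hb$.
\end{corollary}

For a square system, the usual perturbation theory gives a relative error of
at most a polynomial in $n$ times $\kappa\veps$, whenever this quantity is
small. The corresponding bound in~\cite{BBH95} has $\kappa^2$ in place of
$\kappa$.

\subsection{Storage Requirements}

Storing $\cR$ and the rotations of $V$ takes $O(mn)$ words. A variant with
linear storage was proposed in~\cite{BBH95}, but its weak stability was not
proved. For our algorithm linear storage is obtained by taking $p=n$.

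Each chain $C^T$ is applied to $b$ and to $a_n$ as soon as it is computed, and
is then discarded. Step~2 of Algorithm~\ref{alg:R} is empty, and step~4
produces the columns of $\cR$ in the order $n,n-1,\ldots,1$. This is the order
in which back substitution by columns uses them. Thus we keep only the
generator, $M$, $N$ and a bounded number of vectors. Since
$\mu_j\le6\max_i\|a_i\|$, Theorem~\ref{thm:general} gives:

\begin{corollary}
\label{cor:storage}
The solver can be run in $O(mn)$ operations and $O(m)$ words of storage. The
conclusion of Corollary~\ref{cor:solve} then holds with $\|a_j\|$ replaced by
$\max_i\|a_i\|$ on the right side.
\end{corollary}

\subsection{Operation Counts}

For $r=2$, a call of $\Ins$ makes three passes and needs at most $3(m-k)$
turnovers. The whole factorization needs at most $3mn$ turnovers, and applies
$O(mn)$ rotations to vectors. A turnover as in Lemma~\ref{lem:turn} involves
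three square roots and a few dozen other operations. The constant factor is
therefore considerably larger than for the weakly stable algorithm, which
computes $R$ with about $7n^2$ multiplications when $m=n$~\cite{BBH95}. We
have not tried to minimise it.

\subsection{Matrices with Toeplitz Blocks}

Suppose that $A$ is an $\alpha\times\beta$ array of Toeplitz blocks, with
$\alpha+\beta\le n+1$. Unless column $j+1$ begins a block column, the vector
$a_{j+1}-Ua_j$ vanishes outside the first rows of the $\alpha$ block rows.
Take as the columns of $G$ the corresponding $\alpha$ unit vectors and the
computed values of the $\beta-1$ exceptional differences. This gives a
generator of order $r=\alpha+\beta$ with
$\nu_j=O(\sqrt\alpha)(\|a_j\|+\|a_{j+1}\|)$. By Theorem~\ref{thm:general}, the
factorization is backward stable and takes $O((\alpha+\beta)mn)$ operations.
Examples with $r=3$ are Sylvester matrices and the matrices
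$\left(\begin{smallmatrix}A\\\lambda I\end{smallmatrix}\right)$ which occur in
the regularisation of Toeplitz problems.

\section{Conclusion}
\label{sec:Conc}

Both $QR$ factors of an arbitrary Toeplitz or Hankel matrix can be computed in
$O(mn)$ operations with columnwise backward stability. The analysis needs no
hypothesis on the condition of the matrix or of its submatrices, and involves
no growth factor.

Our bounds fall short of those for Householder's method in the degrees of the
polynomials. The backward error bound is larger by a factor $n$, and the bound
on $\cQ-\hQ$ by a factor $m/\sqrt n$. By Theorem~\ref{thm:main},
$3\log_2m$ extra bits of precision compensate for both factors, whatever the
condition of $A$. We do not know whether the Householder bounds can be matched
columnwise by a fast algorithm in working precision. We have not carried out
numerical experiments, so we make no claim about the errors or running times
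to be expected in practice.

The method does not allow column pivoting, does not form $R^{-1}$, and does
not apply as it stands to Toeplitz-plus-Hankel matrices. It would be of
interest to have fast backward stable algorithms for these problems.

\end{document}
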